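\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newfont{\cyr}{wncyr10}
\def\Sha{\mbox{\cyr Sh}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Kinf}{K_\infty}
\newcommand{\Linf}{L_\infty}
\newcommand{\hE}{\widehat{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\maps}{\longrightarrow}
\newcommand{\dual}{\wedge}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\coker}{coker}
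\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{corank}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title{A Short Proof of the Growth Formula for Selmer Groups at Supersingular
Primes over $\Z_p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Iovita and Pollack for the growth of the
Selmer group of an elliptic curve with $a_p=0$ along a $\Zp$-extension of a number
field in which $p$ splits completely. The quotient of two consecutive Selmer groups
is counted by reducing a single torsion Iwasawa module modulo a cyclotomic polynomial.
No Poitou--Tate sequence, fine Selmer group, Coleman map or Kobayashi rank is needed.
We also reprove the underlying description of the formal group along a totally
ramified $\Zp$-extension of $\Qp$, by observing that any uniformizer of a layer
generates the points of that layer modulo those of the previous one.
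\end{abstract}

\section{Introduction}

Let $E/\Q$ be an elliptic curve and $p$ an odd prime of good reduction with $a_p=0$.
The growth of the $p$-primary Selmer group of $E$ in the cyclotomic $\Zp$-extension
of $\Q$ was determined by Kurihara \cite{Ku}, Perrin-Riou \cite{PR03} and Kobayashi
\cite{Ko}. In \cite{IP}, Iovita and Pollack treated a number field $K$ of degree $d$
in which $p$ splits completely, and any $\Zp$-extension $\Kinf/K$ that is totally
ramified above $p$. Their main result says that if the coranks of the Selmer groups
$S_n$ over the layers $K_n$ stabilize at $s$, then for large $n$
$$
\ord_p \#(S_n/S_{n-1}) = \mu^\ve (p^n-p^{n-1}) + \lambda^\ve - s + d\,q_n ,
\qquad \ve=(-1)^n .
$$
Here $\mu^\pm$ and $\lambda^\pm$ are the invariants of two algebraic $p$-adic
$L$-functions and $q_n$ is an explicit alternating sum of powers of $p$. In this
paper we give a simpler proof of this formula (Theorem \ref{thm:main}) and of the
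local theorem on which it rests (Theorem \ref{thm:local}), with no added hypotheses.

The earlier proofs have two laborious steps. The first is to show that certain points
$d_n$ generate the formal group $\hE$ along a tower $L_n/\Qp$. In \cite{IP} one
adjoins $\mu_p$, proves by induction that the torsion points of a specially chosen
Lubin--Tate group span the maximal ideal, carries this over to $\hE$ by estimating
the logarithm, and descends. The generalization by I\c{s}\i k and Lei \cite{IL} relies
on the same spanning result. We use instead that $\hE(L_n)/\hE(L_{n-1})$ is
torsion-free of rank one over the discrete valuation ring $\Zp[\mu_{p^n}]$. It is
therefore cyclic, and every uniformizer of $L_n$ generates it. So it is enough to
construct the $d_n$ as uniformizers, which we do in section \ref{sec:local}.

The second step is the count. In \cite{IP} it uses a four term sequence coming from
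global duality, the kernel and cokernel of the trace on $\hE$, and a theorem of
Wingberg on the fine Selmer group, which is needed to cancel two unknown terms. The
other known route is that of \cite{Ko}, followed recently in \cite{IL}, \cite{FL} and
\cite{KM}. It constructs Coleman maps, splits the Selmer group into a fine part and a
local part by the Poitou--Tate sequence, and computes the ``Kobayashi rank'' of each.
We do not split the Selmer group. Up to an index which is eventually constant (section
\ref{sec:control}), $S_n$ is dual to $X/N_n$, where $X$ is the dual Selmer group over
$\Kinf$ and $N_n$ is an explicit submodule (section \ref{sec:L}). These submodules
satisfy
$$
N_n=\xi_n N_{n-1}+\eta_n U^\ve ,
$$
where $\xi_n$ is the $p^n$-th cyclotomic polynomial, $\eta_n$ has degree $q_n$, and
$X/U^\ve$ is dual to the restricted Selmer group. Hence $N_{n-1}/N_n=W/\xi_nW$ for
$W=N_{n-1}/\eta_nU^\ve$, and each term of the formula is read off from the
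characteristic power series of $W$ (section \ref{sec:growth}).

Several ingredients are borrowed. Describing $S_n$ through the map from local points
to the coinvariants of $X$ is an idea of Perrin-Riou \cite{PR90}, used in \cite{Po05}
and \cite{IP}. The logarithm of section \ref{sec:local} and the translation by a
constant point are those of \cite{Ko}, as adapted in \cite{IP}; we change only the
polynomial that is iterated. Division by $\eta_n$ goes back to \cite{Po03} and
\cite{Ko}. The classes it produces occur, by another construction, in
\cite[Lemma 6.11]{IP}, and have analogues for Heegner points \cite{CW}. Comparing
consecutive submodules of a fixed module is the pattern of the classical proof of
Iwasawa's class number formula \cite[\S13.3]{Wa}. What we believe to be new are the
generation argument and the count by means of $W$. No result of \cite{IP} is assumed.
Its statements are numbered as in the arXiv version.

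\section{Preliminaries}

Let $E$ and $p$ be as above, and write $A=E[p^\infty]$ and $T=T_pE$. Let $K$ be a
number field of degree $d$ and $\Kinf/K$ a $\Zp$-extension with layers $K_n$. The
following hypothesis is in force throughout.
\begin{itemize}
\item {\bf Hypothesis S}: There are $d$ distinct primes $\p_1,\dots,\p_d$ of $K$ above
$p$, and all of them are totally ramified in $\Kinf$.
\end{itemize}

Let $\gamma$ be a topological generator of $\Gamma=\Gal(\Kinf/K)$, let
$\Gamma_n=\Gamma^{p^n}$, and let $\m$ be the maximal ideal of
$\Lambda=\Zp[[\Gamma]]$. Pontryagin duals $M^\dual$ carry the contragredient action.
Put
$$
\omega_n=\gamma^{p^n}-1,\qquad \xi_n=\omega_n/\omega_{n-1}\ \ (n\ge1),\qquad
\eta_n=\prod_{\substack{1\le m<n\\ m\not\equiv n\ (2)}}\xi_m .
$$
Thus $\eta_0=\eta_1=1$, and
\begin{equation}
\label{eqn:eta}
\eta_{n+1}=\xi_n\eta_{n-1},\qquad \omega_n=\omega_0\eta_n\eta_{n+1},\qquad
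\eta_n\in\m^{[n/2]} .
\end{equation}
The element $\eta_n$ is a distinguished polynomial in $\gamma-1$. Its degree is
$q_n$, where $q_0=q_1=0$ and, for $n\ge2$,
$$
q_n=\begin{cases} p^{n-1}-p^{n-2}+\dots+p-1 & n\text{ even},\\
p^{n-1}-p^{n-2}+\dots+p^2-p & n\text{ odd}.\end{cases}
$$
Whenever $n$ and $\ve$ occur together, $\ve$ is the sign $(-1)^n$. In the notation of
\cite{IP}, $\eta_n=\tilde\omega_n^{-\ve}$ and $\eta_{n+1}=\tilde\omega_n^{\ve}$.

\begin{lemma}
\label{lem:torsion}
If $[L:\Qp]=p^n$, then $E(L)[p]=0$. The $p$-adic completion of $E(L)$ is $\hE(L)$,
which is $\Zp$-free of rank $p^n$.
\end{lemma}

\begin{proof}
The reduction of $E$ has no point of order $p$, so $\hE(L)$ has index prime to $p$ in
$E(L)$. Since $\hE$ has height two, $[p](Y)/Y$ is a unit times an Eisenstein
polynomial of degree $p^2-1$, and so has no root in the maximal ideal of $L$. The
logarithm gives the rank.
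\end{proof}

By inflation-restriction we may therefore identify
$$
H^1(K_n,A)=H^1(\Kinf,A)^{\Gamma_n},\qquad
H^1(K_{n,\p_j},A)=H^1(K_{\infty,\p_j},A)^{\Gamma_n}.
$$

\subsection{Galois cohomology and Selmer groups}
\label{sub:cohomology}

We use the following standard facts \cite[Chapter I, \S\S2--6]{Mi}. Let $F/\Q_l$ be a
finite extension. Tate's pairing $H^1(F,A)\times H^1(F,T)\to\Qp/\Zp$ is perfect, and
restriction is adjoint to corestriction. Under this pairing $E(F)\otimes\Qp/\Zp$ and
the $p$-adic completion of $E(F)$ are exact annihilators. If $l=p$, then $H^1(F,T)$ is
finitely generated of rank $2[F:\Qp]$, with torsion subgroup $E(F)[p^\infty]$. If
$l\ne p$, then $H^1(F,A)$ is finite and $E(F)\otimes\Qp/\Zp=0$.

Let $\Sigma$ consist of the infinite primes of $K$, the primes above $p$ and the
primes of bad reduction, and let $K_\Sigma/K$ be the maximal extension unramified
outside $\Sigma$. The group $H^1(K_\Sigma/K_n,A)$ is cofinitely generated over $\Zp$,
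and the global Euler characteristic formula gives
\begin{equation}
\label{eqn:euler}
\cork_{\Zp}H^1(K_\Sigma/K_n,A)\ge[K_n:\Q]=dp^n .
\end{equation}
For $n\le\infty$, the Selmer group $S_n$ consists of the classes in
$H^1(K_\Sigma/K_n,A)$ that lie in $E(K_{n,v})\otimes\Qp/\Zp$ at every $v$ above
$\Sigma$. We write $S=S_\infty$, which is the increasing union of the $S_n$, and
$X=S^\dual$. Since $S^\Gamma\subseteq H^1(K_\Sigma/K,A)$, Nakayama's lemma shows that
$X$ is finitely generated over $\Lambda$.

\subsection{$\Lambda$-modules}

For $n\ge1$, the ring $\Lambda/\xi_n\cong\Zp[\mu_{p^n}]$ is a discrete valuation ring
with uniformizer $\gamma-1$ and residue field $\Fp$. Let $v_n$ be its normalized
valuation, so that $v_n(f)=\ord_p\#\Lambda/(f,\xi_n)$. We write $\ch W$ for a
characteristic power series of a finitely generated torsion $\Lambda$-module $W$. The
next lemma is classical.

\begin{lemma}~
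\label{lem:modules}
\begin{enumerate}
\item If $0\neq f\in\Lambda$ and $\lambda(f)<p^n-p^{n-1}$, then
$v_n(f)=\mu(f)(p^n-p^{n-1})+\lambda(f)$.
\item Let $W$ be a finitely generated $\Lambda$-module with $W/\xi_nW$ finite. Then
$W$ is torsion. If $W$ has no non-zero finite submodule, then
$\ord_p\#(W/\xi_nW)=v_n(\ch W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Weierstrass preparation, as $v_n(p)=p^n-p^{n-1}$. In part (2),
the localization of $W$ at $(\xi_n)$ vanishes by Nakayama's lemma, so $W$ is torsion
and $\ch W$ is prime to $\xi_n$. On such modules $\xi_n$ has finite kernel and
cokernel. The ratio $\#\coker\xi_n/\#\ker\xi_n$ is multiplicative in exact sequences,
is $1$ on finite modules, and is $p^{v_n(f)}$ on $\Lambda/f$. By the structure theorem
it is $p^{v_n(\ch W)}$ on $W$. Finally, $\ker\xi_n$ is a finite submodule of $W$.
\end{proof}

\section{A control theorem}
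\label{sec:control}

Let $S_n'$ be the kernel of the localization map
$$
S^{\Gamma_n}\maps\bigoplus_{j=1}^d
\frac{H^1(K_{n,\p_j},A)}{E(K_{n,\p_j})\otimes\Qp/\Zp}.
$$
It contains $S_n$. Taking duals gives an exact sequence
\begin{equation}
\label{eqn:control}
\bigoplus_{j=1}^d\hE(K_{n,\p_j})\stackrel{Q_n}{\maps}X/\omega_nX\maps
(S_n')^\dual\maps0 .
\end{equation}
The following theorem allows us to work with $S_n'$ in place of $S_n$.

\begin{thm}
\label{thm:control}
The index $[S_n':S_n]$ is finite for all $n$ and constant for large $n$. If $p$ does
not divide the product $\Tam(E/K)$ of the Tamagawa numbers, then $S_n'=S_n$ for all
$n$.
\end{thm}

\begin{proof}
Let $B=\bigoplus_wE(K_{\infty,w})[p^\infty]$, where $w$ runs over the finitely many
primes of $\Kinf$ that lie above $\Sigma$, do not divide $p$, and have non-trivial
decomposition group in $\Gamma$. A class in $S_n'$ belongs to $S_n$ exactly when it is
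locally trivial away from $p$, and it does become locally trivial there over $\Kinf$.
So inflation-restriction and Shapiro's lemma give an exact sequence
$$
0\maps S_n\maps S_n'\maps H^1(\Gamma_n,B)=B/\omega_nB .
$$
Corestriction maps this sequence to the one for $n-1$, and on the last term it is the
natural projection $B/\omega_nB\to B/\omega_{n-1}B$.

The group $B/\omega_nB$ is finite, since it lies in a finite sum of groups
$H^1(K_{n,v},A)$ with $v\nmid p$. Hence $\omega_nB$ contains the maximal divisible
subgroup $B_{\rm div}$. As $B/B_{\rm div}$ is finite, $\omega_nB=B_{\rm div}$ for
large $n$. The projections are then bijective, so $S_n'/S_n$ injects into
$S_{n-1}'/S_{n-1}$. The indices are thus eventually non-increasing, and so eventually
constant.

The order of $H^1(\Gamma,B)$ divides $\Tam(E/K)$, by the discussion following
\cite[Lemma 3.3]{Gr}. If $p\nmid\Tam(E/K)$, the nilpotent operator $\omega_0$ is
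therefore surjective on $B/B_{\rm div}$. Then $B=B_{\rm div}$, and $B/\omega_nB=0$ for
all $n$.
\end{proof}

\section{Structure of the formal group}
\label{sec:local}

In this section $E$ may be any elliptic curve over $\Qp$ with good reduction and
$a_p=0$; Lemma \ref{lem:torsion} uses nothing more. Let $\Linf/\Qp$ be a totally
ramified $\Zp$-extension with layers $L_n$, and identify its Galois group with
$\Gamma$. We write $\Tr^n_m$ for the trace from level $n$ to level $m$. Note that
$\xi_n$ acts on $\hE(L_n)$ as $\Tr^n_{n-1}$. Our first goal is
\cite[Theorem 4.5]{IP}.

\begin{thm}
\label{thm:local}
There are points $d_n\in\hE(L_n)$, for $n\ge0$, with the following properties.
\begin{enumerate}
\item $\Tr^n_{n-1}d_n=-d_{n-2}$ for $n\ge2$.
\item $\Tr^1_0d_1=u\,d_0$ for some $u\in\Zp^\times$.
\item $\hE(\Qp)=\Zp d_0$, and $\hE(L_n)=\Lambda d_n+\Lambda d_{n-1}$ for $n\ge1$.
\end{enumerate}
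\end{thm}

\subsection{Uniformizers}

A coordinate on $\hE$ identifies the set $\hE(L_n)$ with the maximal ideal $M_n$ of
$L_n$.

\begin{lemma}
\label{lem:generate}
For $n\ge1$, every uniformizer of $L_n$ generates the $\Lambda$-module
$\hE(L_n)/\hE(L_{n-1})$.
\end{lemma}

\begin{proof}
Multiplication by $\omega_{n-1}$ embeds the quotient in $\hE(L_n)$. By Lemma
\ref{lem:torsion} it is therefore $\Zp$-free, of rank $p^n-p^{n-1}$. It is killed by
$\xi_n$, so it is free of rank one over the discrete valuation ring $\Lambda/\xi_n$.
In particular it has a unique maximal submodule, and any element outside this
submodule generates it. Now $\hE(M_n^2)$ is a submodule of index $p$ in $\hE(L_n)$,
and it contains $\hE(L_{n-1})$ because $L_n/L_{n-1}$ is ramified. So the maximal
submodule is $\hE(M_n^2)/\hE(L_{n-1})$.
\end{proof}

\begin{lemma}
\label{lem:uniformizers}
There are a uniformizer $\pi$ of $\Qp$ and uniformizers $y_n$ of $L_n$ such that,
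with $g(Y)=Y(Y+\pi)^{p-1}$,
$$
y_0=-\pi,\qquad g(y_n)=y_{n-1},\qquad \Tr_{L_n/L_{n-1}}y_n=-(p-1)\pi\qquad(n\ge1).
$$
\end{lemma}

\begin{proof}
The reciprocity map $\Qp^\times\to\Gamma$ is surjective on units, so its kernel
contains a uniformizer $\pi$. By Lubin--Tate theory \cite{LT} for $Y^p+\pi Y$, the
field $\Linf$ lies in the $\Zp^\times$-extension $\bigcup_n\Qp(e_n)$ of $\Qp$, where
$e_0^{p-1}=-\pi$ and $e_n^p+\pi e_n=e_{n-1}$. Put $y_n=e_n^{p-1}$. Then $y_n$ is a
root of $g(Y)-y_{n-1}$, which by induction is Eisenstein over $\Qp(y_{n-1})$. Hence
$y_n$ is a uniformizer of $\Qp(y_n)$, and this field has degree $p^n$. It equals $L_n$
because $\Zp^\times$ has only one open subgroup of index $p^n$. The coefficient of
$Y^{p-1}$ in $g$ gives the trace.
\end{proof}

We put $y_n=0$ for $n<0$, so that $g(y_n)=y_{n-1}$ for all $n$.

\subsection{Construction of the points}

We recall two results of Honda \cite[Theorems 2 and 9]{Ho}; see also
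\cite[\S8]{Ko}. Every series $h\in Y+Y^2\Qp[[Y]]$ satisfying
\begin{equation}
\label{eqn:honda}
h(Y^{p^2})+p\,h(Y)\in p\Zp[[Y]]
\end{equation}
is the logarithm of a formal group over $\Zp$, and all these groups are isomorphic
over $\Zp$. When $a_p=0$, the group $\hE$ is one of them.

Let $g^{(i)}$ be the $i$-th iterate of $g$, with $g^{(0)}=Y$, and set
$$
\ell(Y)=\sum_{k\ge0}\frac{g^{(2k)}(Y)}{(-p)^k}.
$$
Let $w$ be the Gauss valuation of a closed disc about $0$ of radius less than one,
with $w(p)=1$. Then $w(g^{(i+1)})\ge w(g^{(i)})+\min\{w(g^{(i)}),1\}$, so
$w(g^{(i)})\ge i-O(1)$. The sum therefore converges uniformly on every such disc and
can be evaluated term by term. Also $\ell'(0)\in1+p\Zp$. We have
$$
\ell(Y^{p^2})+p\,\ell(Y)=pY+\sum_{k\ge0}
\frac{g^{(2k)}(Y^{p^2})-g^{(2k)}(g^{(2)}(Y))}{(-p)^k}.
$$
Since $g\equiv Y^p\pmod p$, we have $g^{(2)}\equiv Y^{p^2}\pmod p$, and a congruence
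$a\equiv b\pmod{p^i}$ with $i\ge1$ implies $g(a)\equiv g(b)\pmod{p^{i+1}}$. So the
$k$-th numerator is divisible by $p^{2k+1}$, and $\ell/\ell'(0)$ satisfies
(\ref{eqn:honda}).

We may thus choose the coordinate on $\hE$ so that its logarithm is $\ell/\ell'(0)$.
Then $\ell:\hE(L_n)\to L_n$ is a Galois equivariant homomorphism which maps $\hE(\Qp)$
onto $p\Zp$ \cite[IV.6.4]{Si}. It is injective by Lemma \ref{lem:torsion}.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\delta\in\hE(\Qp)$ be the point with $\ell(\delta)=(p-1)\pi/(p+1)$. For
$n\ge-1$, let $d_n$ be the sum of $y_n$ and $\delta$ in $\hE$. The definition of
$\ell$ gives $\ell(y_n)=y_n-\ell(y_{n-2})/p$. So for $n\ge1$,
$$
\ell(\Tr^n_{n-1}d_n)=p\,\ell(\delta)-(p-1)\pi-\ell(y_{n-2})
=-\ell(\delta)-\ell(y_{n-2})=-\ell(d_{n-2}).
$$
This proves (1). Both $\ell(d_{-1})=(p-1)\pi/(p+1)$ and $\ell(d_0)=-2\pi/(p+1)$
generate $p\Zp$, which gives (2) and the first half of (3). For $n\ge1$ we have
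$d_n\equiv y_n\pmod{M_n^2}$, so $d_n$ is a uniformizer. By Lemma \ref{lem:generate}
and induction, $d_0,\dots,d_n$ generate $\hE(L_n)$, and by (1) the last two suffice.
\end{proof}

\subsection{Plus/minus classes}

From now on $(d_n)$ is \emph{any} family with the properties in Theorem
\ref{thm:local}. Let $H=H^1(\Linf,A)^\dual$. Local duality identifies $H/\omega_nH$
with $H^1(L_n,T)$, which is $\Zp$-free of rank $2p^n$ and contains $\hE(L_n)$. The
projections between these quotients are the corestrictions, so they induce the traces
on points. By the case $n=0$ and Nakayama's lemma there is a surjection
$\Lambda^2\to H$. Comparing ranks, it is bijective modulo every $\omega_n$. Hence
$H\cong\Lambda^2$.

\begin{prop}
\label{prop:classes}
There are $z^+,z^-\in H$ such that, for all $n\ge0$,
\begin{equation}
\label{eqn:z}
d_n=(-1)^{[(n+1)/2]}\,\eta_nz^\ve\quad\text{in }H/\omega_nH .
\end{equation}
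The preimage of $\hE(L_n)$ in $H$ is
$$
J_n=\omega_nH+\Lambda\eta_nz^\ve+\Lambda\eta_{n+1}z^{-\ve}.
$$
Moreover $E(\Linf)\otimes\Qp/\Zp=H^1(\Linf,A)$.
\end{prop}

\begin{proof}
The trace relations give $\eta_{n+1}d_n\in\hE(\Qp)$, so $d_n$ is killed by
$\omega_0\eta_{n+1}=\omega_n/\eta_n$. As $H$ is free, $d_n$ is divisible by $\eta_n$
in $H/\omega_nH$. Thus the closed set $Z_n\subseteq H$ of solutions of (\ref{eqn:z})
at level $n$ is not empty.

For $n\ge2$, project (\ref{eqn:z}) to level $n-2$. The point $d_n$ becomes
$-p\,d_{n-2}$, and $\eta_n=\xi_{n-1}\eta_{n-2}$ becomes $p\,\eta_{n-2}$. Cancelling
$p$ shows that $Z_n\subseteq Z_{n-2}$. By compactness we can choose $z^+$ in all the
even $Z_n$ and $z^-$ in all the odd ones.

The module $\hE(L_n)$ is generated by $d_n$ and $\Tr^{n+1}_nd_{n+1}$, which gives the
formula for $J_n$. Finally, $J_n$ is the annihilator of $E(L_n)\otimes\Qp/\Zp$, and
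$J_n\subseteq\m^{[n/2]}H$. So the annihilator of $E(\Linf)\otimes\Qp/\Zp$ is zero.
\end{proof}

Taking $n=0$ and $n=1$ in (\ref{eqn:z}), we see that
\begin{equation}
\label{eqn:bottom}
z^+=d_0\quad\text{and}\quad z^-=-u\,d_0\qquad\text{in }H/\omega_0H .
\end{equation}

\section{Algebraic $p$-adic $L$-functions}
\label{sec:L}

\subsection{Two submodules of $X$}

By (S), section \ref{sec:local} applies to each $K_{\infty,\p_j}/\Qp$. It provides
points $d_{n,j}$, a module $H_j$ and classes $z_j^\pm\in H_j$. The dual of
localization at $\p_j$ is a map $H_j\to X$. Its reduction modulo $\omega_n$ agrees
with $Q_n$ on $\hE(K_{n,\p_j})$.

\begin{defn}
Let $x_j^\pm\in X$ be the image of $z_j^\pm$, and set
$$
U^\pm=\sum_{j=1}^d\Lambda x_j^\pm,\qquad X^\pm=X/U^\pm,\qquad
N_n=\omega_nX+\eta_nU^\ve+\eta_{n+1}U^{-\ve}.
$$
\end{defn}

\begin{prop}
\label{prop:X}
We have $(S_n')^\dual=X/N_n$ for all $n$, and $\rk_\Lambda X\ge d$.
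\end{prop}

\begin{proof}
By Proposition \ref{prop:classes} the image of $Q_n$ is $N_n/\omega_nX$, so the first
claim follows from (\ref{eqn:control}). The same proposition shows that the conditions
above $p$ in the definition of $S$ are vacuous. Since $H^1(K_{n,v},A)$ is finite for
$v\nmid p$, the group $S^{\Gamma_n}$ has finite index in $H^1(K_\Sigma/K_n,A)$. Then
(\ref{eqn:euler}) gives $\rk_{\Zp}X/\omega_nX\ge dp^n$ for all $n$, whence
$\rk_\Lambda X\ge d$.
\end{proof}

We now recall \cite[Definition 6.5]{IP}. Suppose that $\rk_\Lambda X=d$, and choose a
map $\iota:X\to\Lambda^d$ with finite cokernel whose kernel is the torsion submodule
$X_{\rm tors}$. Define $u_j^\pm\in\Lambda^d$ by requiring that
$$
\iota Q_n(d_{n,j})\equiv(-1)^{[(n+1)/2]}\,\eta_nu_j^\ve\pmod{\omega_n}
\qquad\text{for all }n .
$$
The $n$-th congruence fixes $u_j^\ve$ modulo $\omega_0\eta_{n+1}$, so there is at most
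one solution. By (\ref{eqn:z}), $u_j^\pm=\iota(x_j^\pm)$ is a solution. The algebraic
$p$-adic $L$-functions are
$$
L_p^\pm=\det(u_1^\pm,\dots,u_d^\pm)\cdot\ch X_{\rm tors}.
$$

\begin{lemma}
\label{lem:L}
Fix a sign and suppose that $X^\pm$ is torsion. Then $\rk_\Lambda X=d$, the module
$U^\pm$ is free of rank $d$, and $L_p^\pm=\ch X^\pm$ up to a unit.
\end{lemma}

\begin{proof}
The module $U^\pm$ has $d$ generators and the same rank as $X$, which is at least $d$.
This gives the first two claims. In particular $U^\pm\cap X_{\rm tors}=0$. So the map
$X^\pm\to\Lambda^d/(u_1^\pm,\dots,u_d^\pm)$ induced by $\iota$ has kernel
$X_{\rm tors}$ and finite cokernel, which gives the third.
\end{proof}

\subsection{Restricted Selmer groups}

This subsection is not needed for the growth formula. It identifies $X^\pm$, and so
shows that the invariants of $L_p^\pm$ are those of the restricted Selmer groups and
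do not depend on the choice of points (compare \cite[Proposition 6.9]{IP}).

Let $\hE^+(L_n)$, respectively $\hE^-(L_n)$, be the group of $P\in\hE(L_n)$ with
$\Tr^n_mP\in\hE(L_{m-1})$ for all odd, respectively even, $m$ with $1\le m\le n$. Let
$C^\pm\subseteq H^1(\Linf,A)$ be the union of the images of the groups
$\hE^\pm(L_n)\otimes\Qp/\Zp$. The restricted Selmer group $\Sel^\pm(A/\Kinf)$ consists
of the classes in $S$ that lie in $C^\pm$ at each $\p_j$.

\begin{prop}
We have $\Sel^\pm(A/\Kinf)^\dual=X^\pm$.
\end{prop}

\begin{proof}
It suffices to show that $C^\pm$ is the exact annihilator of $\Lambda z^\pm$. The
condition $\Tr^n_mP\in\hE(L_{m-1})$ says that $\omega_n/\xi_m$ kills $P$. In other
words, $P$ has no $\xi_m$-component in the regular representation
$\hE(L_n)\otimes\Qp\cong L_n$. Hence the groups $\hE^\pm(L_n)$ increase with $n$, and
the image of $\hE^\ve(L_n)\otimes\Qp/\Zp$ is $\eta_n(E(L_n)\otimes\Qp/\Zp)$, of corank
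$p^n-q_n$. This image is orthogonal to $\Lambda z^\ve$, because
$\Lambda\eta_nz^\ve\subseteq J_n$ and the ideal $(\eta_n)$ is stable under
$\gamma\mapsto\gamma^{-1}$. So $(C^\pm)^\dual$ is a quotient of $H/\Lambda z^\pm$ of
infinite $\Zp$-rank.

The group $H^1(\Qp,T)/\hE(\Qp)$ is torsion-free, being dual to a divisible group. So
(\ref{eqn:bottom}) gives $z^\pm\notin\m H$, and $H/\Lambda z^\pm\cong\Lambda$. Every
proper quotient of $\Lambda$ has finite $\Zp$-rank, and therefore
$(C^\pm)^\dual=H/\Lambda z^\pm$.
\end{proof}

\section{Growth of Selmer groups}
\label{sec:growth}

\subsection{The growth formula}

In this subsection we make one further assumption.
\begin{itemize}
\item {\bf Hypothesis B}: The $\Zp$-coranks of the groups $S_n$ are bounded.
\end{itemize}
These coranks are non-decreasing, and we denote their eventual value by $s$.

\begin{thm}
\label{thm:main}
Assume (S) and (B). Then $\rk_\Lambda X=d$, the modules $X^\pm$ are torsion, and
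$L_p^\pm\ne0$. Put $\mu^\pm=\mu(L_p^\pm)$ and $\lambda^\pm=\lambda(L_p^\pm)$. For all
large $n$, the group $S_n/S_{n-1}$ is finite and
$$
\ord_p\#(S_n/S_{n-1})=\mu^\ve(p^n-p^{n-1})+\lambda^\ve-s+d\,q_n,\qquad\ve=(-1)^n .
$$
\end{thm}

\begin{remark}
This is \cite[Theorem 7.15]{IP}. The statement in the arXiv version has
$(\lambda^\pm-s)\cdot n$ in place of $\lambda^\pm-s$. The factor $n$ is a misprint:
the proof given there ends with the formula above.
\end{remark}

\begin{proof}
Take $n$ large. By Theorem \ref{thm:control} and Proposition \ref{prop:X}, both
$X/N_n$ and its quotient $X/N_{n-1}$ are finitely generated over $\Zp$ of rank $s$. So
$N_{n-1}/N_n$ is finite. Since $[S_n':S_n]=[S_{n-1}':S_{n-1}]$, we have
$$
\#(S_n/S_{n-1})=\#(S_n'/S_{n-1}')=\#(N_{n-1}/N_n).
$$
Now $N_{n-1}=\omega_{n-1}X+\eta_{n-1}U^{-\ve}+\eta_nU^\ve$, so (\ref{eqn:eta}) gives
$N_n=\xi_nN_{n-1}+\eta_nU^\ve$. Therefore
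\begin{equation}
\label{eqn:W}
N_{n-1}/N_n=W/\xi_nW,\qquad\text{where }W=N_{n-1}/\eta_nU^\ve .
\end{equation}

We first compute $\ch W$. There are exact sequences
\begin{gather}
0\maps W\maps X/\eta_nU^\ve\maps X/N_{n-1}\maps0,\label{eqn:one}\\
0\maps U^\ve/\eta_nU^\ve\maps X/\eta_nU^\ve\maps X^\ve\maps0.\label{eqn:two}
\end{gather}
By Lemma \ref{lem:modules}(2), $W$ is torsion. Hence so are $X/\eta_nU^\ve$ and
$X^\ve$. As $n$ may have either parity, Lemma \ref{lem:L} gives the first assertions
of the theorem. It also gives $U^\ve/\eta_nU^\ve\cong(\Lambda/\eta_n)^d$. Comparing
the two sequences, we find that up to a unit
\begin{equation}
\label{eqn:char}
\ch W\cdot\ch(X/N_{n-1})=\eta_n^d\cdot L_p^\ve .
\end{equation}

Next we check that $W$ has no non-zero finite submodule. Let $F^\pm$ be the maximal
finite submodule of $X^\pm$. Since $\bigcap_k\m^kX^\pm=0$, there is a $k$, independent
of $n$, with $F^\pm\cap\m^kX^\pm=0$. For large $n$ we have $N_{n-1}\subseteq\m^kX$ by
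(\ref{eqn:eta}). A finite submodule of $W$ then has zero image in $X^\ve$. By
(\ref{eqn:two}) it lies in the $\Zp$-free module $(\Lambda/\eta_n)^d$, so it is zero.

Lemma \ref{lem:modules}(2) and (\ref{eqn:char}) now give
$$
\ord_p\#(W/\xi_nW)=v_n(L_p^\ve)-v_n\bigl(\ch(X/N_{n-1})\bigr)+d\,v_n(\eta_n).
$$
The series $\ch(X/N_{n-1})$ and $\eta_n$ have $\mu$-invariant zero and
$\lambda$-invariants $s$ and $q_n$. For large $n$, each of $\lambda^\ve$, $s$ and
$q_n$ is less than $p^n-p^{n-1}$. Applying Lemma \ref{lem:modules}(1) to the three
terms completes the proof.
\end{proof}

\subsection{The case of trivial invariants}

The exact formulas of \cite[Theorem 5.1]{IP}, which extend those of \cite{Ku}, follow
from the same description.

\begin{cor}
Assume (S), and suppose that $p\nmid\Tam(E/K)$, $\Sha(E/K)[p]=0$ and $E(K)/pE(K)=0$.
Then for every $n$ the group $E(K_n)$ is finite,
$$
\Sha(E/K_n)[p^\infty]^\dual\cong\bigl(\Lambda/(\eta_n,\eta_{n+1})\bigr)^d,
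$$
and $\ord_p\#\Sha(E/K_n)[p^\infty]=d\,(q_0+\dots+q_n)$.
\end{cor}

\begin{proof}
Here $S_0=0$, and $S_n'=S_n$ for all $n$ by Theorem \ref{thm:control}. Thus
$X=N_0=\omega_0X+U^++U^-$. By (\ref{eqn:bottom}), $U^+$ and $U^-$ have the same image
in $X/\omega_0X$, so $X=U^+=U^-$ by Nakayama's lemma. Since $\rk_\Lambda X\ge d$, this
forces $X\cong\Lambda^d$. Hence
$S_n^\dual=X/N_n\cong(\Lambda/(\eta_n,\eta_{n+1}))^d$.

The identity (\ref{eqn:W}) holds for every $n\ge1$. As $\eta_{n-1}$ and $\eta_n$ have
no common factor,
$$
W\cong\bigl((\eta_{n-1},\eta_n)/(\eta_n)\bigr)^d\cong(\Lambda/\eta_n)^d .
$$
So $\ord_p\#(S_n/S_{n-1})=d\,v_n(\eta_n)=d\,q_n$. In particular $S_n$ is finite.
Therefore $E(K_n)$ is finite and $S_n=\Sha(E/K_n)[p^\infty]$.
\end{proof}

\end{document}
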